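\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{mydef}{Definition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{\bf On the algebraicity of Stein operators for Gaussian polynomials: a proof without transcendence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y=h(X)$, where $X$ is a standard Gaussian random variable and $h$ is a polynomial. Azmoodeh, Gasbarra and Gaunt showed that every Stein operator for $Y$ with polynomial coefficients is \emph{algebraic}, so that all such operators can be found by solving a null controllability problem. Their proof rests on the Lindemann--Weierstrass theorem and is given for rational coefficients. We give a short proof that uses no transcendence result. One differentiation eliminates the Gaussian density, and what remains follows from the fact that every common factor of $u^n-v^n$ and $u^{n-2}-v^{n-2}$ divides $u^2-v^2$. The argument applies to arbitrary real coefficients.
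\end{abstract}

\section{Introduction}

This paper is about the following class of operators, for which we use the terminology of \cite{agg}.

\begin{mydef}
A \emph{polynomial Stein operator} for a continuous random variable $Y$ is an operator $\cS=\sum_{t=0}^Tp_t\partial^t$, with $p_0,\dots,p_T\in\R[y]$, such that $\E[\cS f(Y)]=0$ for all $f$ in the class $\cF$ described at the end of this section. The set of these operators is written $PSO(Y)$.
\end{mydef}

The prototype is the operator $y-\partial$ for the standard Gaussian law, on which Stein \cite{stein} built his method of normal approximation. The Malliavin--Stein method \cite{np} leads one to ask for such operators when $Y=h(X)$, where $h$ is a polynomial and $X=(X_1,\dots,X_d)$ is a standard Gaussian vector. Gaunt \cite{gaunt} found operators for the Hermite polynomials $h=H_3$ and $h=H_4$ by direct calculation.

Azmoodeh, Gasbarra and Gaunt \cite{agg} made the search systematic. They feed the coefficients of $\cS$ into a linear recursion on polynomials, and call a Stein operator \emph{algebraic} if the recursion ends at zero. Algebraic operators thus correspond to null controls of a linear system, and can be computed by linear algebra. Their main theoretical result is that in one dimension this computation misses nothing:
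\begin{equation}\label{main}
\text{if $d=1$, then every polynomial Stein operator for $h(X)$ is algebraic.}
\end{equation}
See \cite[Propositions 3.2(b) and 3.3(b)]{agg}; we use the numbering of the arXiv version. The same authors later studied when these operators characterise the target \cite{agg2}, and the structure of $PSO(Y)$ in the Weyl algebra \cite{agg3}.

The difficulty in \eqref{main} is to decide when a polynomial $r$ can satisfy $\E[r(X)\mid h(X)]=0$. If $h$ is monic of even degree $n$ and $y$ is large, this condition gives a relation between the two real solutions $a<b$ of $h(x)=y$, and the relation involves $e^{(a^2-b^2)/2}$. The proof in \cite[Lemma B.1]{agg}, which is the only earlier one we know, takes $y$ rational, so that $a$ and $b$ are algebraic numbers, and applies the Lindemann--Weierstrass theorem. For this reason that lemma assumes coefficients in $\mathbb Z$ or $\mathbb Q$, although the setting of \cite{agg} also allows $\R$.

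In this paper we differentiate the relation in $y$ and cancel the exponential. The point $(a,b)$ is then a zero of two explicit polynomials. A look at their terms of highest degree shows that their greatest common divisor is $(u-v)(u+v-c)$ for a constant $c$, and letting $y\to\infty$ gives $c=0$. Euclid's algorithm thus takes the place of the Lindemann--Weierstrass theorem. The arithmetic nature of the coefficients plays no role, so \eqref{main} is obtained over $\R$, with $\mathbb Z$ and $\mathbb Q$ as special cases.

The recursion, the reduction to a conditional expectation, the use of large $y$ and the closing parity observation all come from \cite{agg}, and are reproved here. Our contribution is the proof of Lemma \ref{lem:aux}. Common factors of polynomials such as $h(u)-h(v)$ are a classical tool, familiar from proofs of L\"uroth's theorem and from Fried and MacRae \cite{fm}. The closest precedent we know is in the polynomial moment problem on a segment, where an identity between two branches of $h^{-1}$ is turned into a decomposition of $h$; see Christopher \cite{chr} and Pakovich \cite[Lemma 3.1]{pak}. None of these results is used below.

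Section \ref{sec2} sets up the Malliavin operators. Section \ref{sec3} contains the main result, Proposition \ref{prop:main}, and its formulation in terms of null controllability. Section \ref{sec4} recovers the consequences for Hermite targets. Lemma \ref{lem:aux} is stated and proved in Appendix \ref{app}.

\vspace{3mm}
\noindent\emph{Note on the test functions.} Let $I$ be the support of $Y$ and let $m=\max_t\deg p_t$. As in \cite{agg}, $\cF$ consists of all $f\in C^T(I)$ with $\E|Y^jf^{(t)}(Y)|<\infty$ for $0\le j\le m$ and $0\le t\le T$. For our targets, $I$ is $\R$ or a closed half-line, so each $f\in\cF$ extends to a function in $C^T(\R)$. Since $Y$ has all moments, $\cF$ contains the class $\cF_0$ of those $f\in C^T(\R)$ for which $f,\dots,f^{(T)}$ grow at most polynomially.

\section{Malliavin operators on real polynomials}\label{sec2}

From now on, $X\sim N(0,I_d)$ has density $\varphi$, the polynomial $h\in\R[x]=\R[x_1,\dots,x_d]$ is non-constant, and $Y=h(X)$. Let $H_k$ be the monic Hermite polynomials, and let $H_\alpha(x)=\prod_iH_{\alpha_i}(x_i)$ for $\alpha\in\mathbb N_0^d$. The $H_\alpha$ form a basis of $\R[x]$.

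\begin{mydef}
The divergence of $q\in\R[x]^d$ is $\delta q=x\cdot q-\operatorname{div}q$. The linear map $\delta^{-1}:\R[x]\to\R[x]^d$ is given by $\delta^{-1}1=0$ and $\delta^{-1}H_\alpha=\nabla H_\alpha/|\alpha|$ for $\alpha\ne0$. The Gamma operator of $Y$ is
\[
\Gamma r=\nabla h\cdot\delta^{-1}r,\qquad r\in\R[x].
\]
In particular, when $d=1$ we have $\delta^{-1}H_k=H_{k-1}$ for $k\ge1$, and $\Gamma r=h'\,\delta^{-1}r$.
\end{mydef}

Hermite's differential equation reads $\delta\nabla H_\alpha=|\alpha|H_\alpha$, and $\E[H_\alpha(X)]=0$ for $\alpha\neq0$. These facts and $\nabla\varphi=-x\varphi$ give
\begin{equation}\label{delta}
\delta\delta^{-1}r=r-\E[r(X)],\qquad \operatorname{div}(q\varphi)=-(\delta q)\varphi .
\end{equation}
Hence, if $f\in C^1(\R)$ and $f,f'$ grow at most polynomially, integration by parts yields
\begin{equation}\label{ibp}
\E[r(X)f(Y)]=\E[(\Gamma r)(X)f'(Y)]\qquad\text{whenever }\E[r(X)]=0.
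\end{equation}

\section{Algebraicity of Stein operators}\label{sec3}

\subsection{Stein chains}

Given $\cS=\sum_{t=0}^Tp_t\partial^t$ with $p_t\in\R[y]$, define polynomials $r_t\in\R[x]$ by
\begin{equation}\label{rec}
r_0=p_0\circ h,\qquad r_t=\Gamma r_{t-1}+p_t\circ h\quad(1\le t\le T).
\end{equation}
In the notation of \cite{agg}, $r_t=g_t+p_t(Y)$.

\begin{mydef}[\cite{agg}]
The sequence $(p_0,\dots,p_T)$ is a \emph{Stein chain} of length $T$ if $\E[r_t(X)]=0$ for $0\le t\le T$ and $\E[r_T(X)\mid Y]=0$. If moreover $r_T$ is the zero polynomial, then the chain and the operator $\cS$ are called \emph{algebraic}. The set of algebraic operators is written $APSO(Y)$.
\end{mydef}

\begin{prop}\label{prop:chain}
Let $d\ge1$. Then $\cS\in PSO(Y)$ if and only if $(p_0,\dots,p_T)$ is a Stein chain. In particular, $APSO(Y)\subseteq PSO(Y)$.
\end{prop}

\begin{proof}
If $0\le t\le T$ and $\E[r_j(X)]=0$ for all $j<t$, then $t$ applications of \eqref{ibp} give
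\begin{equation}\label{tel}
\E[\cS f(Y)]=\E[r_t(X)f^{(t)}(Y)]+\sum_{j=t+1}^T\E[p_j(Y)f^{(j)}(Y)],\qquad f\in\cF_0.
\end{equation}
Let $\cS\in PSO(Y)$. Taking $f(y)=y^t$ for $t=0,\dots,T$ in turn shows that every $r_t(X)$ is centred. Then \eqref{tel} holds with $t=T$, and $f^{(T)}$ may be any bounded continuous function. Hence $\E[r_T(X)\mid Y]=0$.

Conversely, for a Stein chain, \eqref{tel} with $t=T$ gives $\E[\cS f(Y)]=0$ for $f\in\cF_0$. Given $f\in\cF$, apply this to $f_N(y)=\chi(y/N)f(y)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. By Leibniz's rule, $|\cS f_N(y)|$ is at most a constant times $(1+|y|^m)\sum_{t\le T}|f^{(t)}(y)|$, uniformly in $N\ge1$. Dominated convergence gives $\E[\cS f(Y)]=0$.
\end{proof}

\begin{prop}[\textbf{Main result}]\label{prop:main}
Let $d=1$ and let $h\in\R[x]$ be non-constant. Then every Stein chain for $Y=h(X)$ is algebraic. Consequently $PSO(Y)=APSO(Y)$.
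\end{prop}

\begin{proof}
Suppose that a Stein chain has $r_T\neq0$. By Lemma \ref{lem:aux}, $h$ is even and $r_T$ is odd. Since $h'$ is odd and $\delta^{-1}$ sends even polynomials to odd ones, $\Gamma$ preserves even polynomials. So \eqref{rec} shows that $r_T$ is also even, which contradicts $r_T\ne0$.
\end{proof}

\begin{cor}\label{cor}
If $d=1$, $T\geq1$ and $\cS\in PSO(Y)$, then $h'$ divides $p_T\circ h$.
\end{cor}

\begin{proof}
The equation $r_T=0$ says that $p_T\circ h=-h'\,\delta^{-1}r_{T-1}$.
\end{proof}

\subsection{Null controls}

Regard \eqref{rec} as a linear system with state $r_t$, initial state $p_0\circ h$ and controls $p_1,\dots,p_T$. The controls form a \emph{null control sequence} if $r_T=0$, that is, if
\begin{equation}\label{null}
\sum_{t=0}^T\Gamma^{T-t}(p_t\circ h)=0.
\end{equation}

\begin{prop}\label{prop:null}
Fix $T\ge1$, and attach to each solution $(p_0,\dots,p_T)$ of \eqref{null} the operator $\sum_{t=0}^T\bigl(p_t-\E[r_t(X)]\bigr)\partial^t$.
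\begin{itemize}
\item[(a)] For every $d\ge1$, the operators so obtained are exactly those whose coefficients form an algebraic Stein chain of length $T$.
\item[(b)] For $d=1$, they are exactly the polynomial Stein operators for $Y$ of order at most $T$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $\Gamma1=0$, replacing each $p_t$ by $p_t-\E[r_t(X)]$ replaces each $r_t$ by $r_t-\E[r_t(X)]$. This turns a solution of \eqref{null} into an algebraic chain. Conversely, an algebraic chain solves \eqref{null} and is unchanged by the replacement. (b) Combine (a) with Propositions \ref{prop:chain} and \ref{prop:main}.
\end{proof}

\begin{rem}
(i) Under the constraint $\deg p_t\le m$, equation \eqref{null} is a finite linear system in $(T+1)(m+1)$ unknowns. When $d=1$, solving it therefore yields all polynomial Stein operators of order at most $T$ and degree at most $m$.

(ii) In \cite[Proposition 3.3]{agg} the state is recorded after $\Gamma$ has been applied, so that the terminal condition is $\Gamma r_T=0$. This is \eqref{null} for the sequence $(p_0,\dots,p_T,0)$, and it follows from $r_T=0$. The two conventions thus produce the same operators as $T$ varies.
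\end{rem}

\section{Application to Hermite targets}\label{sec4}

Corollary \ref{cor} gives the description of the highest order coefficient in \cite[Proposition 4.1]{agg}. To count critical values we use Sonin's classical monotonicity argument (see \cite[Chapter VII]{szego}).

\begin{prop}
Let $d=1$ and $Y=H_n(X)$ with $n\ge2$. Let $\tau(y)=\prod_c(y-c)$, where $c$ runs over the distinct critical values of $H_n$.
\begin{itemize}
\item[(a)] For $p\in\R[y]$, the polynomial $H_n'$ divides $p\circ H_n$ if and only if $\tau$ divides $p$.
\item[(b)] If $T\ge1$ and $\sum_{t=0}^Tp_t\partial^t\in PSO(Y)$, then $\tau$ divides $p_T$.
\item[(c)] The degree of $\tau$ is $n/2$ for even $n$, and $n-1$ for odd $n$.
\end{itemize}
\end{prop}

\begin{proof}
The zeros of $H_n'=nH_{n-1}$ are real and simple. This gives (a), and (b) follows by Corollary \ref{cor}. For (c), Hermite's equation gives $\bigl(nH_n^2+(H_n')^2\bigr)'=2x(H_n')^2$. Hence $|H_n|$ is strictly increasing along the non-negative critical points, and is non-zero at the positive ones. If $n$ is even, then $H_n$ is even and has $n/2$ non-negative critical points. If $n$ is odd, then $H_n$ is odd and its critical points form $(n-1)/2$ pairs $\pm z$ with $z>0$. Both counts follow.
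\end{proof}

\appendix
\section{The conditional expectation lemma}\label{app}

The \emph{leading form} of a non-zero polynomial in two variables is its homogeneous part of highest degree. The leading form of a product is the product of the leading forms.

\begin{lem}\label{lem:aux}
Let $X\sim N(0,1)$, and let $h,r\in\R[x]$ with $h$ non-constant and $r\neq0$. If $\E[r(X)\mid h(X)]=0$, then $h$ is even and $r$ is odd.
\end{lem}

\begin{proof}
We may assume that $h$ and $r$ are monic, of degrees $n$ and $k$. Put $q=\delta^{-1}r$. Since $\E[r(X)]=0$, \eqref{delta} gives $r=xq-q'$ and $r\varphi=-(q\varphi)'$. In particular, $q$ is monic of degree $k-1$. By hypothesis, $r\varphi$ has integral zero over $\{h\le y\}$. Below, $y$ ranges over all sufficiently large real numbers.

If $n$ were odd, then $\{h\le y\}=(-\infty,b]$, and we would get $q(b)=0$ for all large $b$. So $n$ is even, and $\{h\le y\}=[a,b]$, where $a<b$ are smooth functions of $y$ with $h(a)=h(b)=y$. Evaluating the integral, and then differentiating in $y$, we obtain
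\begin{equation}\label{two}
q(a)\varphi(a)=q(b)\varphi(b),\qquad \frac{r(a)\varphi(a)}{h'(a)}=\frac{r(b)\varphi(b)}{h'(b)}.
\end{equation}
Cross-multiplying these two equations cancels $\varphi$. With $s=h'q$, it follows that $(a,b)$ is a zero of both
\[
F(u,v)=h(u)-h(v)\qquad\text{and}\qquad G(u,v)=s(u)r(v)-s(v)r(u).
\]
Let $C$ be the greatest common divisor of $F$ and $G$ in $\R[u,v]$. Gauss's lemma and Euclid's algorithm in $\R(v)[u]$ give $AF+BG=w(v)C$ for some $A,B\in\R[u,v]$ and some non-zero $w\in\R[v]$. Since $w(b)\ne0$ for large $y$, we have $C(a,b)=0$.

We claim that the leading form of $C$ divides $u^2-v^2$. It divides $u^n-v^n$, the leading form of $F$. This settles the case $n=2$, and shows that it is prime to $uv$. If $n>2$, it also divides $n(uv)^k(u^{n-2}-v^{n-2})$, the leading form of $G$, and the claim follows from
\[
(u^n-v^n)-u^2(u^{n-2}-v^{n-2})=v^{n-2}(u^2-v^2).
\]

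Now $u-v$ divides $F$ and $G$, and hence $C$. The quotient $C/(u-v)$ vanishes at $(a,b)$, so it is not constant, and its leading form divides $u+v$. It is therefore a scalar multiple of $u+v-c$ for some $c\in\R$. Thus $a=c-b$, and the first equation in \eqref{two} becomes
\[
\frac{q(c-b)}{q(b)}=e^{c^2/2-cb}.
\]
As $b\to\infty$ the left-hand side tends to $\pm1$, which forces $c=0$. Hence $h(-b)=h(b)$ and $q(-b)=q(b)$ for all large $b$. So $h$ and $q$ are even, and $r=xq-q'$ is odd.
\end{proof}

\end{document}
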